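\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\dv}{{\rm div}}
\newcommand{\red}{{\rm red}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
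\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Class groups of arbitrary ample divisors]{The Grothendieck-Lefschetz theorem for class groups of arbitrary ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $n\ge 4$ in characteristic $0$. Ravindra and Srinivas showed that $\Cl(X)\to\Cl(Y)$ is bijective when $Y$ is general in a base-point free ample linear system. We determine the kernel and the image of this map for \emph{every} ample Cartier divisor $Y$ which is regular in codimension $1$, in terms of local class groups. In particular, a class on $Y$ extends to $X$ if and only if its local classes extend compatibly in codimension $\le 3$. The same holds in characteristic $p$ after inverting $p$. In characteristic $0$, the members of a base-point free ample system for which restriction is not bijective lie in a closed set of codimension $\ge n-3$, and this bound is sharp.
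\end{abstract}
\maketitle

Throughout, $k$ is an algebraically closed field of characteristic exponent $p$, and $\Lambda=\Z[1/p]$. Thus $p=1$ and $\Lambda=\Z$ in characteristic $0$. We write $A_\Lambda=A\otimes\Lambda$, and $A_\dv$ for the largest divisible subgroup of an abelian group $A$. Varieties are integral.

In characteristic $0$, the Grothendieck-Lefschetz theorem \cite{SGA2,H} identifies the Picard group of a smooth projective variety of dimension $\ge4$ with that of any of its effective ample divisors. Ravindra and Srinivas \cite[Theorem~1]{RS} proved an analogue for a normal projective variety $X$: if $Y$ is a \emph{general} member of a base-point free ample linear system, then $\Cl(X)\to\Cl(Y)$ is bijective for $\dim X\ge4$, and injective with finitely generated cokernel for $\dim X=3$. Brevik and Nollet \cite{BN} treated general members of certain systems with a base locus, and Ji \cite{Ji} treated general and very general hypersurface sections in any characteristic. Over $\mathbb C$, there are related results of Hamm and L\^e \cite{HL2} under a transversality hypothesis. For special $Y$, hyperplane sections of quadric cones show that both injectivity and surjectivity can fail. Our aim is to describe what happens for every $Y$.

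We call $(X,Y)$ an \emph{admissible pair} if $X$ is a normal projective variety of dimension $n\ge3$, $Y\subset X$ is a prime divisor some positive multiple of which is an ample Cartier divisor, and
\[S=Y_\sing\cup(Y\cap X_\sing)\]
has codimension $\ge2$ in $Y$. When $Y$ is Cartier, the last condition only says that $Y$ is regular in codimension $1$. Put $V=X_\reg\setminus S$ and $Y^\circ=Y\setminus S=Y\cap V$. Then $\Cl(X)=\Pic(V)$ and $\Cl(Y)=\Pic(Y^\circ)$, so restriction of line bundles gives a homomorphism
\[\rho:\Cl(X)_\Lambda\to\Cl(Y)_\Lambda.\]

This map has a local counterpart. Let $i:Y\to X$, $j:V\to X$ and $j^\circ:Y^\circ\to Y$ be the inclusions, and consider the \'etale sheaves on $Y$
\[\cC_X=(i^{-1}R^1j_*\Gm)_\Lambda,\qquad \cC_Y=(R^1j^\circ_*\Gm)_\Lambda,\qquad \cK=\ker(\cC_X\to\cC_Y).\]
The stalks of $\cC_X$ and $\cC_Y$ at a point $y$ are $\Cl(\Oh^{sh}_{X,y})_\Lambda$ and $\Cl(\Oh^{sh}_{Y,y})_\Lambda$, where $sh$ denotes strict henselization. (Stalks are always taken at geometric points.) All three sheaves are supported on $S$. A divisor class $D$ on $X$ or on $Y$ determines a section $\loc(D)$ of $\cC_X$ or $\cC_Y$. Let $S_2$ be the finite set of points of $S$ which have codimension $2$ in $Y$. Our main result says that the failure of the Lefschetz theorem is entirely accounted for by these sheaves.

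\begin{thm}\label{main}
Let $(X,Y)$ be an admissible pair, with $\dim X=n$.
\begin{enumerate}
\item[(a)] The kernel of $\rho$ is a free $\Lambda$-module of finite rank, and it injects into $\bigoplus_{y\in S_2}\cK_y/(\cK_y)_\dv$.
\item[(b)] If $n\ge4$, then $(\tilde D,r)\mapsto(\rho(\tilde D),\loc(\tilde D)+r)$ is an isomorphism
\[\Cl(X)_\Lambda\oplus\Gamma(Y,\cK)_\dv\ \xrightarrow{\ \sim\ }\ \Cl(Y)_\Lambda\times_{\Gamma(Y,\cC_Y)}\Gamma(Y,\cC_X).\]
In particular, $\ker\rho\cong\Gamma(Y,\cK)/\Gamma(Y,\cK)_\dv$.
\item[(c)] If $n\ge4$, a class $D\in\Cl(Y)_\Lambda$ lies in the image of $\rho$ if and only if $\loc(D)$ lifts to a section of $\cC_X$ over $Y\setminus\Sigma$, for some closed subset $\Sigma$ of codimension $\ge4$ in $Y$.
\end{enumerate}
\end{thm}

Here $Y$ need not be general, or normal, or move in a linear system. For example, for $n\geq 4$ in characteristic $0$, every divisor class on $Y$ which is Cartier in codimension $3$ extends to $X$. If $X$ and $Y$ are non-singular at the codimension $2$ points of $Y$, the condition in (c) may be checked one point at a time (Corollary~\ref{pointwise}). In general it may not (Example~\ref{ex}). The numerical hypotheses in (c) cannot be weakened (Remark~\ref{sharp}). In positive characteristic we make no assertion about $p$-primary torsion.

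In the setting of \cite{RS}, the method replaces the word ``general'' by an explicit condition, which is only imposed in codimension $\le3$ (Proposition~\ref{transverse}). It yields the following bound.

\begin{thm}\label{codim}
Let $X$ be a normal projective variety of dimension $n\ge3$ in characteristic $0$, and $\fd$ a base-point free ample linear system on $X$. For $Y$ outside a closed subset of codimension $\ge n-2$ in $\fd$, the pair $(X,Y)$ is admissible and $\Cl(X)\to\Cl(Y)$ is injective. If $n\ge4$, this map is bijective for $Y$ outside a closed subset of codimension $\ge n-3$. Both bounds are sharp for every $n$.
\end{thm}

The proofs are algebraic. Part (a) of Theorem~\ref{main} comes from Artin's vanishing theorem. It concerns the global kernel; the local kernels $\cK_y$ have been studied by Koll\'ar \cite{Ko} and by Bhatt and de Jong \cite{BdJ}. To extend divisors, we pass, as in \cite{RS}, to a modification of $X$ with an anti-ample exceptional divisor. We then use this divisor to realize a thickening of the \emph{total} transform of $Y$ as a Cohen-Macaulay hyperplane section of another projective scheme. Grothendieck's algebraization argument applies there, in any characteristic.

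\section{The extension theorem on an alteration}

Until \S\ref{linsys}, $(X,Y)$ is an admissible pair, and $Y_0$ is a positive multiple of $Y$ which is Cartier. A \emph{$p$-alteration} is a projective, surjective, generically finite morphism of varieties whose degree is a power of $p$. In characteristic $0$ it is therefore birational. By Temkin's theorem \cite[Theorem~1.2.5]{Te}, every variety has a non-singular $p$-alteration on which the inverse image of a given proper closed subset is a simple normal crossing (snc) divisor. We call a $p$-alteration $\tilde X\to X$ \emph{good} if $\tilde X$ is non-singular and the reduced inverse image $\tilde B$ of $Y$ is an snc divisor.

Theorem~\ref{main}(c) and the surjectivity in Theorem~\ref{codim} will both be deduced from the next statement.

\begin{thm}\label{ext}
Suppose $n\ge4$. Let $L$ be a line bundle on $Y^\circ$, $\pi:\tilde X\to X$ a $p$-alteration, and $\Sigma\subset Y$ a closed subset of codimension $\ge4$. Assume that there is a line bundle on $\pi^{-1}(Y\setminus\Sigma)_\red$ which is isomorphic, over $Y^\circ\setminus\Sigma$, to the pull-back of $L$. Then the class of $L$ lies in the image of $\rho$.
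\end{thm}

We record two lemmas which allow us to descend from an alteration to $X$. If $\pi:Z\to U$ is proper and generically finite, and $G$ is a line bundle on $Z$, we write $\pi_*[G]$ for the divisor class $\pi_*(c_1(G)\cap[Z])$.

\begin{lemma}\label{proj}
Let $\pi:Z\to X$ be a $p$-alteration of degree $d$, and $B=\pi^{-1}(Y)_\red$. Let $U\to X$ be \'etale, and denote base change to $U$ by a subscript. Let $G$ and $L$ be line bundles on $Z_U$ and $Y^\circ_U$, such that $G|_{B_U}\cong\pi^*L$ over $Y^\circ_U$. Then the restriction of $\pi_*[G]$ to $Y^\circ_U$ is the class of $L^{\otimes d}$.
\end{lemma}
\begin{proof}
We may assume that $U$ maps into $V$, so that $Y_U$ is a non-singular divisor in a non-singular scheme. By the projection formula and the commutativity of intersections with divisors \cite[\S\S2.3--2.6]{Fu}, we have, in $CH_{n-2}(Y_U)$,
\begin{align*}
Y_U\cdot\pi_*[G]&=\pi_*\bigl(c_1(G|_{B_U})\cap(\pi^*Y_U\cdot[Z_U])\bigr)\\
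&=c_1(L)\cap\bigl(Y_U\cdot\pi_*[Z_U]\bigr)=d\,c_1(L)\cap[Y_U].\qedhere
\end{align*}
\end{proof}

For a point $y$ of $Y$, let $X_y$ be the spectrum of $\Oh^{sh}_{X,y}$. For any $X$-scheme $Z$, put $Z_y=Z\times_XX_y$.

\begin{lemma}\label{snc}
Let $\pi:Z\to X$ and $B$ be as above, and let $y\in Y$. Let $E\subset Z$ be a reduced divisor with no component in $B$, such that $\pi(E)$ has codimension $\ge2$ in $X$. Assume that $Z_y$ is regular and that $B_y\cup E_y$ is an snc divisor. If a line bundle $R$ on $Z_y$ is trivial on $B_y\setminus E_y$, then $\pi_*[R]\in(\cK_y)_\dv$.
\end{lemma}
\begin{proof}
Let $P=\ker(\Pic Z_y\to\Pic B_y)$. It is a quotient of $H^1(Z_y,\cU_B)$, where $\cU_B$ is the \'etale sheaf of units which restrict to $1$ on $B_y$. For a prime $\ell\ne p$, the $\ell$-th power map of $\cU_B$ is surjective, and its kernel is the extension by zero of $\mu_\ell$ from $Z_y\setminus B_y$. This kernel vanishes on the closed fibre, so it has no cohomology, by proper base change. Hence $P_\Lambda$ is divisible. Lemma~\ref{proj}, applied to \'etale neighbourhoods of $y$, shows that $\pi_*$ maps $P_\Lambda$ into $\cK_y$, and so into $(\cK_y)_\dv$. Since $\pi_*$ kills the components $E_b$ of $E_y$, it is enough to find integers $m_b$ with $R(-\sum m_bE_b)\in P$.

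Let $\tau$ be a trivialization of $R$ on $B_y\setminus E_y$. Near a point $z\in B_y$, choose a trivialization of $R$, and equations $e_b$ for those $E_b$ which contain $z$. On each component $B_a$ of $B_y$ through $z$, $\tau$ is a unit times a monomial $\prod_be_b^{m_{ab}}$. Restricting to $B_a\cap B_{a'}$, on which the $e_b$ are still part of a regular system of parameters, we see that $m_{ab}$ is a number $m_b(z)$ independent of $a$. Then $\tau\prod e_b^{-m_b(z)}$ is a unit on each $B_a$, and these units agree on the pairwise intersections. As $B_y$ is an snc divisor, they define a unit on $B_y$ near $z$.

The function $m_b(z)$ is locally constant on $E_b\cap B_y$. Now $E_b$ is connected and proper over a henselian local scheme, so its closed fibre is connected. The proper scheme $E_b\cap B_y$ has set-theoretically the same closed fibre, so it is connected too. Thus $m_b(z)$ is a constant $m_b$, and $\tau$ trivializes $R(-\sum m_bE_b)$ on $B_y$.
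\end{proof}

\section{Vanishing lemmas, and the kernel}

Fix a prime $\ell\ne p$. Let $h:V\setminus Y^\circ\to V$ be the inclusion, and put
\[F=Rj_*h_!\mu_\ell,\qquad\Phi=i^{-1}F.\]
The first part of the following lemma is a form of the Lefschetz theorem for a neighbourhood of a hyperplane section; compare \cite{GM,HL1} and, in \'etale cohomology, \cite{Bo}.

\begin{lemma}\label{artin}
\begin{enumerate}
\item[(a)] $H^a(V,h_!\mu_\ell)\to H^a(Y,\Phi)$ is injective for $a<n$.
\item[(b)] $\cH^a(\Phi)=0$ for $a<2$.
\item[(c)] A section of $\cH^2(\Phi)$ over an \'etale $Y$-scheme is zero if its germs at the points over $S_2$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the middle perverse $t$-structure with $\Z/\ell$-coefficients. Recall that $Rf_!$ is left $t$-exact for an affine morphism $f$ \cite[4.1.2]{BBD}, and that $Rj_*$ is left $t$-exact. The scheme $X\setminus Y$ is affine, so $h$ and the inclusion $g:X\setminus Y\to X$ are affine morphisms. Hence $F[n]$ and $g_!g^{-1}F[n]$ lie in ${}^pD^{\ge0}$, and $H^a_c(X\setminus Y,F)=0$ for $a<n$. The triangle
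\[g_!g^{-1}F\to F\to i_*\Phi\to\]
now gives (a), and shows that $\Phi[n-1]\in{}^pD^{\ge0}(Y)$.

Let $\iota:T\to Y$ be a closed subset of codimension $\ge c$. Then $\iota^!\Phi[n-1]$ lies in ${}^pD^{\ge0}(T)\subset D^{\ge-\dim T}(T)$, so $\iota^!\Phi$ is concentrated in degrees $\ge c$. Since $\Phi$ vanishes on $Y^\circ$, the case $T=S$ gives (b). The case $c=3$ then shows that $\cH^2(\Phi)$ has no non-zero local section with support of codimension $\ge3$, which is (c).
\end{proof}

\begin{prop}\label{local}
\begin{enumerate}
\item[(a)] The normalization $\nu:Y^\nu\to Y$ is a universal homeomorphism.
\item[(b)] The sheaf $\cK$ is torsion-free.
\item[(c)] Let $U\to Y$ be \'etale. If $r\in\Gamma(U,\cK)$ has germ in $(\cK_y)_\dv$ at each point $y$ over $S_2$, then $r\in\Gamma(U,\cK)_\dv$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\cH^1(\Phi)=0$, the map $H^0(V_y,\mu_\ell)\to H^0(Y_y^\circ,\mu_\ell)$ is onto for all $y$. As $V_y$ is connected, so is the regular scheme $Y_y^\circ$. Hence $Y_y$ is irreducible, which proves (a).

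Let $\cU$ be the sheaf of units on $V$ which restrict to $1$ on $Y^\circ$, and put $\cR=i^{-1}R^1j_*\cU$. The Kummer sequence
\begin{equation}\label{kummer}
0\to h_!\mu_\ell\to\cU\xrightarrow{\ \ell\ }\cU\to0
\end{equation}
and Lemma~\ref{artin}(b) show that $\cR$ has no $\ell$-torsion, and that $\cR/\ell\into\cH^2(\Phi)$. There is an exact sequence $(j^\circ_*\Gm)_\Lambda\to\cR_\Lambda\to\cK\to0$, and the sheaf $j^\circ_*\Gm=\nu_*\Gm$ is $\ell$-divisible. So $\cK$ has no $\ell$-torsion, and
\begin{equation}\label{modl}
\cK/\ell\cong\cR/\ell\into\cH^2(\Phi).
\end{equation}
As $\ell$ is arbitrary, we get (b).

If $r$ is as in (c), its image in $\cH^2(\Phi)$ vanishes by Lemma~\ref{artin}(c). Thus $r$ is locally divisible by $\ell$. By (b) the local quotients are unique, so $r=\ell r_1$ with $r_1\in\Gamma(U,\cK)$, and $r_1$ satisfies the same hypothesis as $r$. The sections satisfying this hypothesis therefore form a divisible group.
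\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Units on $Y^\circ$ are constant, so $K=\ker(\Cl(X)\to\Cl(Y))$ equals $H^1(V,\cU)$. Since $n\ge3$, Lemma~\ref{artin} gives $H^1(V,h_!\mu_\ell)=0$ and
\[H^2(V,h_!\mu_\ell)\into\Gamma(Y,\cH^2(\Phi))\into\bigoplus_{y\in S_2}\cH^2(\Phi)_y.\]
By (\ref{kummer}) and (\ref{modl}), $K$ has no $\ell$-torsion and $K/\ell\into\bigoplus_{y\in S_2}\cK_y/\ell$.

The algebraically trivial classes form abelian varieties $\Cl^0(X)$ and $\Cl^0(Y)$, restriction induces a homomorphism between them, and $\Cl(X)/\Cl^0(X)$ is finitely generated (see \cite[\S5]{RS}). The group $K\cap\Cl^0(X)$ is a closed subgroup of an abelian variety and has no $\ell$-torsion, so it is finite. Hence $K$ is finitely generated, and $\ker\rho=K_\Lambda$ is free of finite rank over $\Lambda$. As in the proof of Proposition~\ref{local}(c), the elements of $K_\Lambda$ with germs in $(\cK_y)_\dv$ for all $y\in S_2$ form an $\ell$-divisible subgroup. This subgroup must be zero.
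\end{proof}

We also need a consequence of the Kawamata-Viehweg theorem.

\begin{lemma}\label{kv}
Let $k$ have characteristic $0$, let $n\ge4$, and let $\tilde X\to X$ be a good $p$-alteration. Then every line bundle on $\tilde B$ extends to a compatible system of line bundles on the infinitesimal neighbourhoods of $\tilde B$ in $\tilde X$.
\end{lemma}
\begin{proof}
The pull-back $H$ of $Y_0$ is nef and big, with snc support $\tilde B$. For rational $\lambda>0$ put $B_\lambda=\lceil\lambda H\rceil$. Then $H^a(\tilde X,\Oh(-B_\lambda))=0$ for $a<n$, by \cite[Theorem~9.1.18]{La} and Serre duality. As $B_{2\lambda}\le2B_\lambda$, the ideal $\Oh(-B_\lambda)/\Oh(-B_{2\lambda})$ has square zero. Its $H^2$ vanishes because $n\ge4$. Hence $\Pic(B_{2\lambda})\to\Pic(B_\lambda)$ is onto. Start with $\lambda$ so small that $B_\lambda=\tilde B$, and iterate.
\end{proof}

\section{Proof of Theorem~\ref{ext}}

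\subsection{Choice of a model}
We use two results on modifications.

The first is principalization in dimension $3$ (\cite[Proposition~4.4]{CP} together with \cite{CJS}; see also \cite{CPS}). Given a non-zero ideal and an snc divisor on a regular excellent integral scheme of dimension $\le3$, there is a sequence of blow-ups with regular centres after which the ideal is invertible, and its zero set, the inverse image of the divisor and the exceptional locus together form an snc divisor.

The second is Macaulayfication \cite[Theorems~1.6 and 5.3]{Ce}. Any variety becomes Cohen-Macaulay after a finite birational morphism which is an isomorphism over the Cohen-Macaulay locus, followed by a blow-up with centre disjoint from that locus.

\begin{lemma}\label{model}
Let $\tilde X\to X$ be a good $p$-alteration. There are a projective birational morphism of varieties $Z\to\tilde X$ and an effective Cartier divisor $E$ on $Z$ such that, with $\pi:Z\to X$ the composite and $B=\pi^{-1}(Y)_\red$,
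\begin{enumerate}
\item[(i)] $Z$ is Cohen-Macaulay;
\item[(ii)] $-E$ is $\pi$-ample, and $\pi(E)$ has codimension $\ge2$ in $X$;
\item[(iii)] for $y\in S_2$, the scheme $Z_y$ is regular, and $B_y\cup(E_y)_\red$ is an snc divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be an ample divisor on $\tilde X$, and $H$ the pull-back of $Y_0$. For $b\gg0$, the direct image of $\Oh(bH-A)$ on $X$ is globally generated. Hence the base ideal $\fb$ of $|bH-A|$ is trivial over the open set of $X$ over which $\tilde X$ is finite. The complement of this open set has codimension $\ge2$. On the blow-up $Z_0$ of $\fb$, write $\fb\Oh_{Z_0}=\Oh(-E_0)$. The linear system embeds $Z_0$ in some $\tilde X\times\P^m$, and $bH-E_0$ is linearly equivalent to the sum of the pull-backs of $A$ and of a hyperplane. So it is ample, and $(Z_0,E_0)$ satisfies (ii).

Property (ii) persists under a finite birational morphism, on pulling back $E$. It also persists under the blow-up of a subscheme whose image in $X$ has codimension $\ge2$, on adding the exceptional Cartier divisor to a large multiple of the pull-back of $E$.

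Let $X^\flat$ be the spectrum of the semi-local ring of $X$ at the points of $S_2$. If it is non-empty, then $\tilde X\times_XX^\flat$ is regular and excellent of dimension $3$, and we apply principalization there to $\fb$ and $\tilde B$. We may omit centres of codimension $1$. Starting from $\tilde X$, blow up successively the closures of the centres, and finally the pull-back of $\fb$. The last step changes nothing over $X^\flat$. The resulting variety $Z_1$ is also obtained from $Z_0$ by blowing up the inverse images of the centres. So it carries a divisor $E_1$ satisfying (ii) and (iii).

The non-Cohen-Macaulay locus of $Z_1$ lies in $E_1$, and has no point over $X^\flat$. A Macaulayfication $Z\to Z_1$ as above therefore has all three properties.
\end{proof}

\subsection{Algebraization}
The next lemma is a version of Grothendieck's effective Lefschetz condition (\cite[Exp.~XII]{SGA2}, \cite[Ch.~IV]{H}). We include the argument, because our ambient scheme may be reducible, and we assume nothing about it away from the hyperplane.

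\begin{lemma}\label{leff}
Let $\bar Q$ be a closed subscheme of a projective space, and $w$ a linear form which is a non-zero-divisor on $\Oh_{\bar Q}$. Let $C_r\subset\bar Q$ be defined by $w^r=0$. Suppose that $C=C_1$ is Cohen-Macaulay of pure dimension $\ge2$. If $(N_r)$ is a compatible system of line bundles on the $C_r$, then $N_1$ extends to a line bundle on an open neighbourhood of $C$ in $\bar Q$.
\end{lemma}
\begin{proof}
Put $M_m=\varprojlim_rH^0(N_r(m))$ and $T_m=\varprojlim_rH^1(N_r(m))$. By Serre duality, $H^0(N_1(m))=H^1(N_1(m))=0$ for $m\ll0$. The sequences
\[0\to N_1(m-r)\to N_{r+1}(m)\to N_r(m)\to0\]
then show that $M_m=0$ for $m\ll0$, and that each $T_m$ is finite dimensional.

Inverse limits of finite dimensional spaces are exact. So the sequences $0\to N_{r-1}(m-1)\to N_r(m)\to N_1(m)\to0$ give an exact sequence
\[0\to M_{m-1}\xrightarrow{w}M_m\to H^0(N_1(m))\to T_{m-1}\to T_m\to H^1(N_1(m)).\]
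For $m\gg0$ the maps $T_{m-1}\to T_m$ are surjective, and hence eventually bijective. Thus, with $M=\bigoplus M_m$, the module $M/wM$ is a submodule of the finitely generated module $\bigoplus H^0(N_1(m))$, and agrees with it in large degrees. By the graded Nakayama lemma, $M$ is finitely generated over the homogeneous coordinate ring of $\bar Q$.

The associated coherent sheaf $G$ has $G|_C\cong N_1$, and ${\mathcal Tor}_1(G,\Oh_C)=0$ since $w$ is injective on $M$. Hence $G$ is invertible near $C$.
\end{proof}

\subsection{Extension from the total transform}
Let $\tilde X\to X$ be a good $p$-alteration, and take $Z$, $E$, $\pi$, $B$ as in Lemma~\ref{model}. Let $d=\deg\pi$, and let $E^h$ be the union of those irreducible components of $E_\red$ which are not contained in $B$.

\begin{prop}\label{key}
Suppose $n\ge4$. Let $N$ be the pull-back to $B$ of a line bundle on $\tilde B$. There are a power $q$ of $p$, an open neighbourhood $\Omega$ of $B\setminus E^h$ in $Z\setminus E^h$, and a line bundle $G$ on $\Omega$, such that $G$ and $N^{\otimes q}$ are isomorphic on $B\setminus E^h$.
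\end{prop}
\begin{proof}
Let $H=\pi^*Y_0$, and let $t_0$ and $e_0$ be the canonical sections of $\Oh(H)$ and $\Oh(E)$. Since $E\setminus E^h$ is set-theoretically contained in $B$, we can choose $b$ so large that $bH-E$ is ample and $e_0$ divides $t_0^{b-1}$ on $Z\setminus E^h$. Choose $c>0$ such that $A=\Oh(c(bH-E))$ is very ample, and put $t=t_0^{bc}$ and $e=e_0^c$. Then $u=t/e$ is a regular section of $A$ on $Z\setminus E^h$, which vanishes on $B\setminus E^h$.

Embed $Z$ in $\P^m$ by $A$, and form the projective cone over $Z$ in $\P^{m+1}$, with new coordinate $w$. The complement of the vertex is the total space $\mathbb A$ of the line bundle $A$, and $w$ is its tautological section. Let
\[Q=\{ew=t\}\subset\mathbb A,\]
and let $\bar Q$ be its scheme-theoretic closure in $\P^{m+1}$. The hyperplane $w=0$ misses the vertex, so
\[C=\bar Q\cap\{w=0\}=\{t=0\}\subset Z,\qquad C_\red=B.\]
The scheme $C$ is Cohen-Macaulay of pure dimension $n-1\ge3$. Along $C$, the equations $w$ and $ew-t$ form a regular sequence on $\mathbb A$. Hence $w$ is a non-zero-divisor on $\Oh_{\bar Q}$.

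We claim that some $N^{\otimes q}$ extends to a compatible system on the schemes $C_r$. In characteristic $0$, each map $C_r\to Z\to\tilde X$ factors through an infinitesimal neighbourhood of $\tilde B$, so the claim holds with $q=1$ by Lemma~\ref{kv}. In positive characteristic, Serre duality gives an $r_0\geq 1$ with $H^2(C,\Oh_C(-r))=0$ for $r\ge r_0$. Thus $\Pic(C_{r+1})\to\Pic(C_r)$ is onto for $r\ge r_0$. For large $q$, the $q$-th power Frobenius of $C_{r_0}$ factors through $B$, and the pull-back of $N$ along this map extends $N^{\otimes q}$ to $C_{r_0}$. The claim follows.

By Lemma~\ref{leff}, $N^{\otimes q}$ extends to a line bundle $G'$ on an open neighbourhood $\Omega'$ of $C$ in $Q$. The section $u$ defines a morphism $\gamma:Z\setminus E^h\to Q$, whose restriction to $B\setminus E^h$ is the inclusion into $C$. Take $\Omega=\gamma^{-1}(\Omega')$ and $G=\gamma^*G'$.
\end{proof}

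\begin{cor}\label{push}
In Proposition~\ref{key}, assume that $N\cong\pi^*L$ over $Y^\circ$, for a line bundle $L$ on $Y^\circ$. Let $\Delta$ be the closure in $Z$ of the cycle of a non-zero rational section of $G$. Then the class $\tilde D=\pi_*\Delta\in\Cl(X)$ restricts to the class of $L^{\otimes dq}$ in $\Cl(Y)$.
\end{cor}
\begin{proof}
Let $U=X\setminus\pi(Z\setminus\Omega)$. Then $Y\setminus U\subset Y\cap\pi(E^h)$. Each component of $\pi(E^h)$ has dimension $\le n-2$ and is not contained in $Y$. So $Y\setminus U$ has codimension $\ge2$ in $Y$, and the assertion may be checked on $U$. There it is Lemma~\ref{proj}.
\end{proof}

\subsection{Induction on the dimension}
We can now prove Theorem~\ref{ext}. If $\Sigma=\emptyset$, we dominate $\tilde X$ by a good $p$-alteration and apply Corollary~\ref{push}, noting that $dq$ is a unit in $\Lambda$. In particular, this settles the case $n=4$.

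Let $n\ge5$. A line bundle on $V$ and an isomorphism of its restriction with a power of $L$, defined over an extension of $k$, are defined over a finitely generated $k$-algebra, and can be specialized to $k$. So we may assume that $k$ is uncountable. Fix a projective embedding of $X$, and let $T\in|\Oh_X(2)|$ be very general. We use two known facts.
\begin{enumerate}
\item[(1)] $\Cl(X)_\Lambda\to\Cl(T)_\Lambda$ is surjective (\cite[Theorem~1]{RS} in characteristic $0$, and \cite[Theorem~1.1(3)]{Ji} in positive characteristic).
\item[(2)] $\Cl(Y)\to\Cl(Y\cap T)$ is injective, because $Y$ is regular in codimension $1$ and has dimension $\ge3$ (Weil \cite{We}; see \cite[Theorem~5]{RS}).
\end{enumerate}

By Bertini's theorems, $(T,Y\cap T)$ is admissible, $(Y\cap T)^\circ=Y^\circ\cap T$, and $T_1=\pi^{-1}(T)_\red$ is irreducible. Since $\pi_*[\pi^*T]=(\deg\pi)[T]$, the degree of $T_1\to T$ divides $\deg\pi$. Thus $T_1\to T$ is a $p$-alteration. The hypothesis of the theorem holds for this alteration, the bundle $L|_{Y^\circ\cap T}$ and the set $\Sigma\cap T$.

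By induction and (1), there is $\tilde D\in\Cl(X)_\Lambda$ with the same restriction to $Y\cap T$ as $L$. By (2), $\rho(\tilde D)$ is the class of $L$. \qed

\section{Proof of Theorem~\ref{main}}

It remains to prove (b) and (c). The point is that compatible local extensions of a divisor class glue to a line bundle on the total transform of $Y$.

\begin{lemma}\label{glue}
Let $\pi:\tilde X\to X$ be a good $p$-alteration, and $Y_1\subset Y$ an open set. Let $D\in\Cl(Y)_\Lambda$, and let $s\in\Gamma(Y_1,\cC_X)$ lift $\loc(D)$. After multiplying $(D,s)$ by a power of $p$, the class $D$ is represented by a line bundle $L$ on $Y^\circ$, and there is a line bundle $N$ on $\pi^{-1}(Y_1)_\red$ such that
\begin{enumerate}
\item[(i)] $N\cong\pi^*L$ over $Y^\circ\cap Y_1$;
\item[(ii)] for each $y\in Y_1$, the pull-back of $N$ to $\tilde B_y$ extends to a line bundle on $\tilde X_y$ which, over $V_y$, is the pull-back of a line bundle of class $s_y$.
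\end{enumerate}
\end{lemma}
\begin{proof}
Clear denominators. We can then find \'etale maps $U_\alpha\to X\setminus(Y\setminus Y_1)$ whose images cover $Y_1$, line bundles $M_\alpha$ on $U_\alpha\times_XV$ representing $s$, and isomorphisms $\varphi_\alpha$ from the restriction of $M_\alpha$ to the pull-back of $L$ on $U_\alpha\times_XY^\circ$. The sheaf $j_*M_\alpha$ is coherent on $U_\alpha$, and
\[N_\alpha=(\pi^*j_*M_\alpha)^{\vee\vee}\]
is reflexive of rank $1$ on the regular scheme $\tilde X\times_XU_\alpha$. So $N_\alpha$ is a line bundle. This construction is functorial in $M_\alpha$, and commutes with \'etale base change.

There are a power $q$ of $p$ and a homomorphism of \'etale sheaves of rings
\[\theta:\nu_*\Oh_{Y^\nu}\to\pi_*\Oh_{\tilde B}\]
which on $\Oh_Y$ is $f\mapsto\pi^*f^q$. Indeed, $\nu$ is a finite universal homeomorphism, by Proposition~\ref{local}(a). In positive characteristic, the $q$-th power map therefore sends $\nu_*\Oh_{Y^\nu}$ into $\Oh_Y$ for large $q$. In characteristic $0$, the snc divisor $\tilde B$ is seminormal, so $(\tilde B\times_YY^\nu)_\red\to\tilde B$ is an isomorphism. Thus $\tilde B\to Y$ factors through $Y^\nu$, and we take $q=1$.

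On a small \'etale neighbourhood of any point of $U_\alpha\times_XU_\beta$ lying over $Y$, there is an isomorphism $\psi:M_\alpha\to M_\beta$. It induces $\tilde\psi:N_\alpha\to N_\beta$. The automorphism $v=\varphi_\beta\psi\varphi_\alpha^{-1}$ of $L$ is a section of $j^\circ_*\Gm=\nu_*\Gm$. Define
\[g_{\beta\alpha}=\theta(v)^{-1}\,\tilde\psi^{\otimes q}\ :\ N_\alpha^{\otimes q}|_{\tilde B}\to N_\beta^{\otimes q}|_{\tilde B}.\]
Since $X$ is normal, any other choice of $\psi$ has the form $f\psi$, with $f$ a unit on the whole neighbourhood. This multiplies both $\theta(v)$ and $\tilde\psi^{\otimes q}$ by $\pi^*f^q$. Hence $g_{\beta\alpha}$ is independent of $\psi$.

It follows that $g_{\beta\alpha}$ is defined on all of $\tilde B\times_XU_\alpha\times_XU_\beta$, and satisfies the cocycle condition. By \'etale descent we obtain a line bundle $N$. Over $Y^\circ$ we have $\varphi_\beta^{\otimes q}g_{\beta\alpha}=\varphi_\alpha^{\otimes q}$, so $N\cong\pi^*L^{\otimes q}$ there. Thus (i) and (ii) hold for the pair $(qD,qs)$.
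\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
If $D=\rho(\tilde D)$, then $\loc(\tilde D)$ lifts $\loc(D)$. The converse follows from Lemma~\ref{glue}, with $Y_1=Y\setminus\Sigma$, and Theorem~\ref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The map is injective by (a). Let $(D,s)$ lie in the fibre product. We are free to multiply it by a power of $p$. Choose a good $p$-alteration $\tilde X$, and take $L$ and $N$ as in Lemma~\ref{glue}, with $Y_1=Y$. Pass to the model $\pi:Z\to X$ of Lemma~\ref{model}, and let $q$, $G$, $\Delta$ and $\tilde D$ be as in Proposition~\ref{key} and Corollary~\ref{push}. Then $\rho(\tilde D)=dqD$, so
\[r=\loc(\tilde D)-dq\,s\in\Gamma(Y,\cK).\]
It suffices to show that $r\in\Gamma(Y,\cK)_\dv$. By Proposition~\ref{local}(c), we need only show that $r_y\in(\cK_y)_\dv$ for $y\in S_2$.

For such $y$ the scheme $Z_y$ is regular, so $\Delta$ defines a line bundle $G_y$ on $Z_y$. It agrees with $G$ on $\Omega_y$, and $\pi_*[G_y]=\loc(\tilde D)_y$. Let $M$ be the pull-back to $Z_y$ of the line bundle in Lemma~\ref{glue}(ii). Computing over $V_y$, we find $\pi_*[M]=d\,s_y$. The line bundle $R=G_y\otimes M^{\otimes-q}$ is trivial on $B_y\setminus E^h_y$, and $\pi_*[R]=r_y$. By Lemma~\ref{model}(iii), Lemma~\ref{snc} applies to the divisor $E^h$, and gives $r_y\in(\cK_y)_\dv$.
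\end{proof}

\section{Application to linear systems}\label{linsys}

In this section $k$ has characteristic $0$, and $X$ is a normal projective variety of dimension $n\ge3$. Fix a projective resolution $\pi:\tilde X\to X$ which is an isomorphism over $X_\reg$, and for which $E=\pi^{-1}(X_\sing)_\red$ is an snc divisor. By a \emph{stratum} we mean $\tilde X$, or an intersection of components of $E$.

For an effective ample Cartier divisor $Y$, let $\Sigma(Y)\subset Y$ be the image of the closed set of points $z\in\pi^{-1}(Y)$ at which a local equation of $\pi^*Y$ has zero differential on some stratum through $z$. Thus, over $Y\setminus\Sigma(Y)$, the divisor $\pi^*Y$ is smooth and $\pi^*Y+E$ is an snc divisor. For a general member of a base-point free system, $\Sigma(Y)$ is empty.

\begin{prop}\label{transverse}
If $\Sigma(Y)$ has codimension $\ge3$ in $Y$, then $(X,Y)$ is admissible and $\Cl(X)\to\Cl(Y)$ is injective. If $n\ge4$ and $\Sigma(Y)$ has codimension $\ge4$, this map is bijective.
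\end{prop}
\begin{proof}
We have $S\subset\Sigma(Y)\cup(Y\cap X_\sing)$, and any component of $X_\sing$ contained in $Y$ is contained in $\Sigma(Y)$. So $\dim S\le n-3$. In particular $Y$ is reduced. A general complete intersection surface in $X$ meets $Y$ in a smooth ample curve, which is connected. Hence $Y$ is irreducible, and the pair is admissible.

Let $y\in S_2$, so that $y\notin\Sigma(Y)$. With $B=\pi^{-1}(Y)_\red$, we have $B_y\setminus E_y=Y_y^\circ$. Any element of $\cK_y$ is therefore of the form $\pi_*[R]$, with $R$ a line bundle on $\tilde X_y$ which is trivial on $B_y\setminus E_y$. No component of $E$ contained in $B$ meets the fibre over $y$. So Lemma~\ref{snc}, applied to the other components, gives $\cK_y=(\cK_y)_\dv$. Injectivity follows from Theorem~\ref{main}(a).

Finally, $\pi^{-1}(Y\setminus\Sigma(Y))$ is smooth, so every line bundle on its open subset $Y^\circ\setminus\Sigma(Y)$ extends to it. Theorem~\ref{ext} now gives the surjectivity.
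\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Let $f:X\to\P^N$ be the finite morphism defined by $\fd$, and consider the closed set
\[I=\{(x,Y)\in X\times\fd\ :\ x\in\Sigma(Y)\}.\]
By generic smoothness, each stratum is a finite union of smooth locally closed subvarieties $\Theta$, each of which maps smoothly onto a smooth locally closed subvariety $\Theta'\subset\P^N$. If $(x,Y)\in I$, then the hyperplane defining $Y$ is tangent at $f(x)$ to one of the $\Theta'$. The conormal variety of $\Theta'$ has dimension $\le N-1$. As $f$ is finite, $\dim I\le N-1$.

So for $m\ge0$, the closed set of $Y\in\fd$ with $\dim\Sigma(Y)\ge m$ has codimension $\ge m+1$. Take $m=n-3$ and $m=n-4$, and apply Proposition~\ref{transverse}.

For the sharpness, let $X\subset\P^{n+1}$ be a quadric of rank $r$, and $\fd$ the system of hyperplane sections. The hyperplanes containing the vertex form a linear subspace of codimension $n+2-r$, and a general one cuts out a quadric of rank $r-1$. Quadrics of ranks $3$, $4$ and $5$ have class groups $\Z$, $\Z^2$ and $\Z$ respectively \cite[II, Ex.~6.5]{Ha}. Thus injectivity fails in codimension $n-2$ when $r=4$, and surjectivity fails in codimension $n-3$ when $r=5$.
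\end{proof}

Theorem~\ref{codim} is an analogue for class groups of Benoist's bounds \cite{Be} on the exceptional locus in Bertini's theorem.

\begin{remark}\label{sharp}
For the quadric of rank $5$ and a section $Y$ of rank $4$ containing its vertex, $S$ has codimension $3$ in $Y$, and $\cC_Y$ vanishes outside $S$. Since $\rho$ is not surjective, one cannot allow $\Sigma$ to have codimension $3$ in Theorem~\ref{main}(c). A smooth quadric surface in $\P^3$ shows that (b) and (c) fail for $n=3$.
\end{remark}

\section{Pointwise criteria, and a counterexample}

We return to an admissible pair in any characteristic. Taking the zero section of $\cC_X$ in Theorem~\ref{main}(c), we get the following.

\begin{cor}
If $n\ge4$, every class on $Y$ which is locally principal at all points of codimension $\le3$ lies in the image of $\rho$. In particular, $\rho$ is surjective if $Y$ is factorial in codimension $3$. \qed
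\end{cor}

One would like to replace the condition in Theorem~\ref{main}(c) by a condition on each stalk separately. This is possible under a hypothesis in codimension $2$.

\begin{cor}\label{pointwise}
Let $n\ge4$, and suppose that $\cK_y=0$ for all $y\in S_2$. This holds if $S_2=\emptyset$, and more generally if $\Cl(\Oh^{sh}_{X,y})$ is a torsion group for all $y\in S_2$. Then the sequence
\[0\to\Cl(X)_\Lambda\to\Cl(Y)_\Lambda\to\prod_{y}\operatorname{coker}\bigl(\Cl(\Oh^{sh}_{X,y})\to\Cl(\Oh^{sh}_{Y,y})\bigr)_\Lambda\]
is exact, where $y$ runs over the points of codimension $\le3$ in $Y$.
\end{cor}
\begin{proof}
The second sentence follows from Proposition~\ref{local}(b), and the injectivity from Theorem~\ref{main}(a). By the hypothesis, every local section of $\cK$ has support of codimension $\ge3$. By Proposition~\ref{local}, $\cK$ is a sheaf of $\Q$-vector spaces.

Let $D\in\Cl(Y)_\Lambda$ map to zero in the product. The points at which the germ of $\loc(D)$ lifts to $\cC_X$ form an open set $Y_1$, whose complement has codimension $\ge4$. Choose lifts $s_\alpha$ on finitely many \'etale schemes of finite type covering $Y_1$. The differences $s_\alpha-s_\beta$ are supported over a closed set $T\subset Y_1$ of codimension $\ge3$. They define a class in $H^1(T,\cK_T)$, where $\cK_T$ is the sheaf of sections of $\cK$ with support in $T$.

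Galois cohomology with coefficients in a $\Q$-vector space vanishes in positive degrees. So this class vanishes at the generic points of $T$, and hence on a dense open subset of $T$. After removing the rest of $T$, which has codimension $\ge4$, we can modify the $s_\alpha$ so that they glue. Theorem~\ref{main}(c) then applies.
\end{proof}

Without the hypothesis in codimension $2$, the pointwise criterion is false, even for a normal Cartier divisor.

\begin{example}\label{ex}
Let $p\ne2$. We construct a normal projective fourfold $X$, a normal ample Cartier divisor $Y$, and a divisor $D$ on $Y$ which extends to an \'etale neighbourhood in $X$ of every point of $Y$, but whose class is not in the image of $\rho$.

Let $C'\to C$ be a connected \'etale double cover of smooth projective curves, with involution $\sigma$. Let $A$ be the pull-back to $C'$ of a very ample line bundle on $C$, and $R=\bigoplus_{m\ge0}H^0(C',A^{\otimes m})$. With variables $x_0,\dots,x_3$ of degree $1$, put
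\[X'=\Proj R[x_0,x_1,x_2,x_3]/(x_0^2-x_1^2-x_2x_3),\]
\[Y'=\{x_1=0\},\qquad D'=\{x_0=x_1=x_2=0\}.\]
The varieties $X'$ and $Y'$ are normal, since their affine cones are products of normal varieties. Extend $\sigma$ to $X'$ by $x_0\mapsto-x_0$, fixing $x_1,x_2,x_3$. Let $X$, $Y$ and $D$ be the quotients of $X'$, $Y'$ and $D'$.

The invariant linear forms have no common zero on $X'$, so $\Oh(1)$ descends to $X$, and $Y$ is a normal ample Cartier divisor. The fixed locus of $\sigma$ is the conic $\{R_+=0,\ x_0=0\}$, which meets $Y'$ in two points. Hence $X'\to X$ and $Y'\to Y$ are \'etale outside codimension $3$.

The open sets $\{R_+\ne0\}$, $\{x_3\ne0\}$ and $\{x_2\ne0\}$ cover $Y'$. On the first, $X'\to X$ is \'etale, and $D'$ is the restriction of the divisor $\{x_0=x_1,\ x_2=0\}$. On the second, $D'$ is the restriction of the $\sigma$-stable divisor $\{x_0=0\}$, which descends to $X$. The third does not meet $D'$. So $D$ extends locally at every point.

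Now consider the generic fibre of the projection $\{R_+\ne0\}\to C'$. It is the affine cone $x_0^2-x_1^2=x_2x_3$ over $k(C')$. Its class group is $\Z$, generated by the plane $\{x_0=x_1,\ x_2=0\}$. The involution takes this plane to $\{x_0=-x_1,\ x_2=0\}$, and so acts on the class group by $-1$. Hence every class pulled back from $X$ is trivial on this fibre. But the corresponding fibre $x_0^2=x_2x_3$ of $Y'$ has class group $\Z/2$, generated by $D'$. Thus no odd multiple of $D$ is the restriction of a class on $X$.
\end{example}

\end{document}
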